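\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Or}{{\cal O}}
\def\proof{\paragraph{Proof.}}

\title{Birkhoff billiards are totally insecure\\ near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every plane billiard table bounded by a smooth curve of positive curvature has a neighborhood of the boundary in which all pairs of points are insecure: no finite set blocks all the billiard trajectories joining them. For a convex analytic table with no invariant circle of rotation number $1/2$, this holds for all pairs of points of the table.
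\end{abstract}

Let $A$ and $B$ be points, not necessarily distinct, of a plane billiard table $M$. A set $S\subset M\setminus\{A,B\}$ {\it blocks} $A$ from $B$ if it meets all billiard trajectories going from $A$ to $B$, and the pair $(A,B)$ is {\it secure} if some finite set does so. For instance, the center of a disc forms a secure pair with any other point, whereas the two foci of an ellipse form an insecure pair. We call a set $U\subset M$ {\it totally insecure} if all pairs in $U\times U$ are insecure.

Tabachnikov \cite{Ta1} proved that, in any table with smooth boundary, the ends of a short strictly convex boundary arc form an insecure pair. Gutkin \cite[Section 5.6]{Gu} asked how large the set of insecure pairs of an insecure table is, and in particular whether it contains all pairs. Dauer and Gerber \cite{D-G} showed that a Baire generic pair of interior points of a Baire generic convex table is insecure; their result does not apply to a given table or to a given pair. For total insecurity of closed surfaces, see \cite{B-G,G-L}.

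In this note we assume no genericity, either of the table or of the points. Smooth means $C^\infty$.

\begin{theorem} \label{main}
Let $M$ be bounded by a smooth simple closed curve of positive curvature. Then some neighborhood of $\partial M$ in $M$ is totally insecure.
\end{theorem}

The two points may be interior or boundary ones, and they need not be close to each other. The disc shows that it is not enough for one of them to be near the boundary. Convexity cannot be omitted either: in Penrose's unilluminable room (see \cite{Ta2}), some boundary points are joined by no trajectory at all.

The next two theorems tell how far into the table insecurity extends.

\begin{theorem} \label{ellipse}
In an ellipse, the complement of the closed segment between the foci (of the center, for a disc) is a maximal totally insecure set.
\end{theorem}

An {\it invariant circle} is a non-contractible simple closed curve in the open phase cylinder that is invariant under the billiard map.

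\begin{theorem} \label{analytic}
Let $M$ be a convex table bounded by a real analytic curve.

{\rm (i)} If no invariant circle has rotation number $1/2$, then the whole of $M$ is totally insecure. This is so whenever the curvature vanishes somewhere, for example, for the table $x^4+y^4\le 1$.

{\rm (ii)} If there are numbers arbitrarily close to $1/2$ that are not rotation numbers of invariant circles, then the complement of any longest chord of $M$ is totally insecure.
\end{theorem}

This suggests that every smooth convex table might become totally insecure once a single chord is removed. We disprove that in Proposition \ref{example}.

All tables below are strictly convex. The phase cylinder $X$ consists of the oriented chords of $M$. Its coordinates are the arc length $s$ of the initial point and the angle $\phi\in(0,\pi)$ with the boundary. The billiard map $F$ preserves the area $\sin\phi\, d\phi\wedge ds$ and extends continuously, as the identity, to $\phi=0,\pi$. The {\it pencil} $\Gamma_P\subset X$ is the set of chords containing the point $P$. It is the graph of a function $\phi(s)$ if $P$ is interior, and it consists of two arcs, each joining the two ends of $X$, if $P\in\partial M$. The reversal of chords $R$ preserves each pencil, and $RFR=F^{-1}$. If $S$ blocks $A$ from $B$, then every orbit segment of at least two steps from $\Gamma_A$ to $\Gamma_B$ meets $\Gamma_P$ for some $P\in S$.

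\paragraph{Proof of Theorem \ref{main}.}
As in \cite{Ta1}, we combine a normal form with Diophantine approximation. There the trajectories tend to the boundary, and so they avoid the interior blocking points. This is impossible if $A$ or $B$ is interior. We work near a caustic instead, and show that a finite blocking set imposes an exact linear relation on three pencils.

Let $x\in\R/\Z$ be the Lazutkin parameter on $\partial M$: $dx$ is proportional to $k^{2/3}ds$, where $k$ is the curvature. We use two known facts. First, three consecutive impact points satisfy
\begin{equation} \label{laz}
x_{-1}-2x_0+x_1=O(\phi^4),
\end{equation}
see \cite{La}. Second, one has the KAM normal form of Lazutkin, Kovachev and Popov \cite{La,K-P,Po}. Near $\phi=0$ there are coordinates $(\theta,\omega)\in\R/\Z\times[0,\omega_*)$, smooth in $(s,\phi)$ up to the boundary $\omega=0$, and there is a set $E$ of irrational numbers, having Lebesgue density $1$ at $0$, such that
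\begin{equation} \label{nf}
F(\theta,\omega)=(\theta+\omega,\omega)+O(|\omega-\omega_0|^\infty)
\end{equation}
for every $\omega_0\in E\cup\{0\}$. (The references use an action variable, which is a positive smooth multiple of $\phi^2$. We use the frequency $\omega$, a positive smooth multiple of $\phi$.)

\begin{lemma} \label{ends}
After adding an affine function of $\omega$ to $\theta$, the chord $(\theta,\omega)$ goes from $x=\theta-\omega/2+O(\omega^2)$ to $x=\theta+\omega/2+O(\omega^2)$.
\end{lemma}

\proof
Let the initial point be $\xi_0(\theta)+\xi_1(\theta)\omega+O(\omega^2)$. By (\ref{nf}) with $\omega_0=0$, the left hand side of (\ref{laz}) equals $\xi_0''\omega^2+\xi_1''\omega^3+O(\omega^4)$. Thus $\xi_0''=\xi_1''=0$, and the periodic functions $\xi_0-\theta$ and $\xi_1$ are constant. The indicated change preserves (\ref{nf}) and can make these constants $0$ and $-1/2$. The terminal point of the chord is the initial point of its image.
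\proofend

We first dispose of the case $A,B\in\partial M$, by a short version of the argument of \cite{Ta1}. Let $u_A<u_B\le u_A+1$ be the parameters of $A,B$, and let $S$ be a finite blocking set. By (\ref{nf}), Lemma \ref{ends} and the intermediate value theorem, for each large $n$ there is an $n$-link trajectory from $u_A$ to $u_B$, with $n\omega=u_B-u_A+O(n^{-2})$. It misses the interior points of $S$, so its $m$-th vertex, for some $m$, is a point of $S$ with parameter $u\in(u_A,u_B)$. Then $m\omega=u-u_A+O(n^{-2})$. Hence $tn=m+O(1/n)$, where $t=(u-u_A)/(u_B-u_A)$ belongs to a fixed finite subset of $(0,1)$. By Dirichlet's theorem, there is a sequence $n\to\infty$ along which $t(n-1)\to0$ modulo $1$ for all these $t$. Then $tn\to t\ne0$ modulo $1$, a contradiction.

The next proposition is the key to the general case. A function is {\it flat} at a point if its Taylor series there is zero.

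\begin{proposition} \label{relation}
Let a smooth map $F$ satisfy (\ref{nf}) for one irrational $\omega_0$. Let $a,b,g_1,\dots,g_r$ be smooth real functions near $\omega_0$, with $(b-a)''(\omega_0)\ne0$. Assume that every orbit segment from the curve $\theta=a(\omega)$ to the curve $\theta=b(\omega)$ that is long enough, and close enough to the circle $\omega=\omega_0$, meets one of the curves $\theta=g_i(\omega)$. Then there exist $i$, $\lambda\in[0,1]$ and $m,j\in\Z$ such that
$$
g_i-(1-\lambda)a-\lambda b-m\omega-j
$$
is flat at $\omega_0$.
\end{proposition}

\proof
Put $f=b-a$ and $G_i=g_i-a$. Let $Q\ge1$ be a common denominator of those ratios $G_i''(\omega_0)/f''(\omega_0)$ that are rational, and let $L=r(Q+3)+1$. Let $p/q$ be a continued fraction convergent of $\omega_0$, so that $|\omega_0-p/q|<q^{-2}$. We let $q\to\infty$; all constants are independent of $q$.

Choose $d\in Q\Z$ so that $D=qf(p/q)-d$ lies in $[1,Q+1)$. Since $p$ and $q$ are coprime, the equation $np+kq=d$ has solutions
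$$
(n_l,k_l)=(n_1,k_1)+(l-1)Q(q,-p)\in(Q\Z)^2,\qquad l=1,\dots,L,
$$
with $Qq\le n_1<2Qq$. If $\omega=p/q+y$ with $y=O(q^{-2})$, and $0\le m\le n_L$, then (\ref{nf}) gives, on the universal cover,
$$
F^m(a(\omega),\omega)=(a(\omega)+m\omega,\omega)+O(q^{-\infty}).
$$
Also, $n_l\omega+k_l-f(\omega)=n_ly-D/q+O(q^{-2})$. Apply the intermediate value theorem on $0\le y\le 2D/(qn_l)$. We obtain $\omega_l=p/q+y_l$ such that $F^{n_l}(a(\omega_l),\omega_l)$ lies on the curve $\theta=b(\omega)$ modulo $1$, and
\begin{equation} \label{hitb}
n_l\omega_l+k_l=f(\omega_l)+O(q^{-\infty}),\qquad y_l=\frac{D}{qn_l}+O(q^{-3}).
\end{equation}
In particular, the numbers $\omega_l$ are at least $cq^{-2}$ apart, for some $c>0$.

By assumption, for each $l$ there are an index $i$ and integers $m_l\in[0,n_l]$ and $j_l$ such that
\begin{equation} \label{hitg}
m_l\omega_l+j_l=G_i(\omega_l)+O(q^{-\infty}).
\end{equation}
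Hence the integer $m_lp+j_lq$ equals $qG_i(p/q)-Dm_l/n_l+O(1/q)$, and for a given $i$ it takes at most $Q+3$ values. So two indices $l<l'$ have the same $i$ and the same value of this integer. Then $(m_{l'}-m_l,j_{l'}-j_l)=e(q,-p)$, where $e$ is a bounded integer. The rational number $\lambda=e/((l'-l)Q)$ ranges over a finite set, and
$$
(\mu,\nu):=(m_l,j_l)-\lambda(n_l,k_l)=(m_{l'},j_{l'})-\lambda(n_{l'},k_{l'})\in\frac{1}{L!}\,\Z^2.
$$
By (\ref{hitb}) and (\ref{hitg}), the function $h=G_i-\lambda f-\mu\omega-\nu$ is $O(q^{-\infty})$ at both $\omega_l$ and $\omega_{l'}$. Its difference quotient shows that $\mu$ is bounded, and then so is $\nu$.

Therefore $i,\lambda,\mu,\nu$, and hence $h$, are independent of $q$ along a subsequence. The distance from $\omega_0$ to at least one of $\omega_l,\omega_{l'}$ is comparable to $q^{-2}$, so $h$ is flat at $\omega_0$. Since $0\le\lambda n_l+\mu\le n_l$ and $n_l\to\infty$, we have $\lambda\in[0,1]$. Finally, $h''(\omega_0)=0$ means that the rational number $\lambda$ equals $G_i''(\omega_0)/f''(\omega_0)$. Thus $Q\lambda\in\Z$. As $Q$ divides $n_l$ and $k_l$, the numbers $\mu$ and $\nu$ are integers.
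\proofend

Next we describe the pencils near the boundary. Let $\gamma(x)$ parameterize $\partial M$. For $x_1,x_2$ near $u$, the line through $\gamma(x_1)$ and $\gamma(x_2)$ meets the inner normal at $\gamma(u)$ at the signed height $(u-x_1)(x_2-u)K(u,x_1,x_2)$. By Hadamard's lemma $K$ is smooth, and $K(u,u,u)=k|\gamma'|^2/2>0$. To the point $P$ at height $\delta K(u,u,u)$ on this normal we assign the coordinates $(u,\delta)$. For small $\eps>0$, set
$$
\omega=2\eps w,\qquad \theta=u+\eps\tau,\qquad \delta=\eps^2z.
$$
If a chord with $w$ near $1$ contains $P$, then $\tau$ is bounded, for a suitable lift of $u$ to $\R$. By Lemma \ref{ends}, the equation of $\Gamma_P$ is
\begin{equation} \label{pencil}
z=w^2-\tau^2+\eps\Psi(u,\tau,w,\eps),
\end{equation}
where $\Psi$ is smooth up to $\eps=0$ and periodic in $u$. If $z$ stays in a compact subset of $[0,1)$, then near $w=1$ the pencil consists of two branches
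\begin{equation} \label{branch}
\theta=g^\pm_{u,z}(w)=u\pm\eps\sigma_z(w)+\eps^2\psi^\pm(u,z,w,\eps),\qquad \sigma_z(w)=\sqrt{w^2-z},
\end{equation}
where $\psi^\pm$ are again smooth and periodic in $u$. In the rest of this proof, primes are derivatives in $w$, the sign $\doteq$ means equality of Taylor series at $w=1$, and error terms are estimated together with each of their derivatives at $w=1$.

Suppose that the theorem is false. Then there is a sequence of secure pairs $(A,B)$, each with its own finite blocking set $S$, such that $\delta_A,\delta_B\to0$. We omit the index of the sequence and pass to subsequences freely. Security is symmetric and boundary pairs are insecure, so we may assume that $\delta_A\ge\delta_B$ and $\delta_A>0$. Let $u_A,u_B\in[0,1]$.

By Sard's theorem and the density of $E$, we can choose $\omega_0=2\eps\in E$ so that all the pencils $\Gamma_P$, $P\in S$, are transverse to the circle $\omega=\omega_0$, and
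$$
z_A\to\alpha:=1/2,\qquad z_B\to\beta\in[0,1/2].
$$
Near this circle these pencils form finitely many graphs over $\omega$. Take $a=g^+_{u_A,z_A}$ and $b=g^-_{u_B,z_B}$. Since $\sigma_z''=-z/\sigma_z^3$, we have $(b-a)''(1)>0$ for small $\eps$. Proposition \ref{relation} gives a point $P\in S$, with coordinates $(u,\eps^2z)$, and a branch $g=u+\eps\tau(w)$ of $\Gamma_P$ such that
\begin{equation} \label{rel}
g\doteq(1-\lambda)a+\lambda b+2m\eps w,\qquad \lambda\in[0,1],\quad m\in\Z.
\end{equation}
The integer $j$ has been absorbed in the lift of $u$. We shall deduce that $P=A$ or $P=B$.

\begin{lemma} \label{cases}
Along a subsequence, $z$ has a limit $\zeta$, and one of the following holds:

{\rm (a)} $\lambda\to0$, $g=g^+_{u,z}$, $m=0$, $\zeta=\alpha$;

{\rm (b)} $\lambda\to1$, $g=g^-_{u,z}$, $m=0$, $\zeta=\beta$;

{\rm (c)} $\lambda\to1$, $g=g^+_{u,z}$, $m=1$, $\zeta=\beta=0$.
\end{lemma}

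\proof
We know that $\tau(1)$ is bounded, and so is $\tau''(1)$ by (\ref{rel}). Differentiating (\ref{pencil}) once and twice, we get at $w=1$:
\begin{align*}
(\tau+O(\eps))\,\tau'&=1+O(\eps),\\
(\tau+O(\eps))\,\tau''&=1+O(\eps)+O(\eps)\tau'-(1+O(\eps))(\tau')^2.
\end{align*}
The second equality bounds $\tau'(1)$, and then the first one keeps $\tau(1)$ away from zero. Thus $z$ stays in a compact subset of $[0,1)$, and $g=g^\pm_{u,z}$. The derivative of (\ref{rel}) shows that $m$ is bounded. We may assume that $m$ and the sign are constant, $z\to\zeta$ and $\lambda\to\lambda_0$.

Differentiate (\ref{rel}), divide by $\eps$ and pass to the limit:
$$
\pm\sigma_\zeta'\doteq(1-\lambda_0)\sigma_\alpha'-\lambda_0\sigma_\beta'+2m.
$$
Both sides are analytic, so they are equal for all $w\ge1$. As $w\to\infty$, one has $\sigma_z'=1+z/(2w^2)+\dots$, whence
$$
\pm1=1-2\lambda_0+2m,\qquad \pm\zeta=(1-\lambda_0)\alpha-\lambda_0\beta.
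$$
The first equality forces $\lambda_0\in\{0,1\}$. Since $\alpha>0$ and $\beta,\zeta\ge0$, only the three listed cases remain.
\proofend

The lemma is not yet a contradiction, because $P$ may be arbitrarily close to $A$ or $B$. So we linearize. Rewrite (\ref{rel}) as $g-c\doteq\kappa(b-a)$, where $c$, $\kappa$ and two more numbers $\Delta$, $t$ are given by the table
$$
\begin{array}{c|cccc}
 & c & \kappa & \Delta & t\\ \hline
{\rm (a)} & a & \lambda & u-u_A & (z_A-z)/2\\
{\rm (b)} & b & \lambda-1 & u-u_B & (z-z_B)/2\\
{\rm (c)} & b+2\eps w & \lambda-1 & u-u_B & -(z+z_B)/2
\end{array}
$$
We claim that in each case
\begin{equation} \label{lin}
g-c\doteq\Delta\,(1+O(\eps^2))+\eps t\left(\frac1{\sigma_\zeta}+o(1)\right).
\end{equation}
In cases (a) and (b) this is the mean value theorem applied to (\ref{branch}), since $\partial_z\sigma_z=-1/(2\sigma_z)$. In case (c), note that $F$ takes the chords ending at $\gamma(u_B)$ to the chords starting there. By (\ref{nf}), $g^+_{u_B,0}\doteq g^-_{u_B,0}+2\eps w$, and therefore
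$$
g-c\doteq\left(g^+_{u,z}-g^+_{u_B,0}\right)-\left(g^-_{u_B,z_B}-g^-_{u_B,0}\right).
$$
Apply the mean value theorem to both brackets. The error $o(z)+o(z_B)$ is $o(|t|)$ because $z,z_B\ge0$, and (\ref{lin}) follows.

Evaluating $g-c\doteq\kappa(b-a)$ at $w=1$, we find $\Delta=O(|\kappa|+\eps|t|)$. Differentiating and dividing by $\eps$, we then find
$$
t\,(1/\sigma_\zeta)'+\kappa\,(\sigma_\alpha'+\sigma_\beta')\doteq o(|t|+|\kappa|).
$$
If $(t,\kappa)\ne(0,0)$ along a subsequence, divide by $|t|+|\kappa|$ and pass to a limit. This gives a linear dependence between the analytic functions $(1/\sigma_\zeta)'$ and $\sigma_\alpha'+\sigma_\beta'$. But the former is non-zero and tends to $0$ at infinity, while the latter tends to $2$. Hence, eventually, $t=\kappa=0$, and so $\Delta=0$. This means that $P=A$ or $P=B$, which is impossible for $P\in S$. Theorem \ref{main} is proved.
\proofend

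\paragraph{Proof of Theorem \ref{ellipse}.}
Here the relation of Proposition \ref{relation} can be examined explicitly. (For other finiteness results on trajectories through given points of an ellipse, see \cite{C-Z}.) Let the foci be $(\pm1,0)$. Write points as $(\cosh r\cos\psi,\sinh r\sin\psi)$, with $\partial M$ given by $r=r_0$. For $0<t<\sinh^2r$, put
$$
I_r(t)=\int_{{\rm arsinh}\sqrt t}^{\,r}\frac{dv}{\sqrt{\sinh^2v-t}},\qquad
J_\psi(t)=\int_0^\psi\frac{dv}{\sqrt{\sin^2v+t}},\qquad T=J_{2\pi}.
$$
By the classical separation of variables, $|dI_r|=|dJ_\psi|$ along a line tangent to the caustic $\sinh^2r=t$. Give a counterclockwise chord touching this caustic at the point $\psi$ the coordinate $\theta=J_\psi/T$. Then the pencil of the point $(r,\psi)$ has the branches $T\theta=J_\psi\pm I_r$, and $F$ preserves $t$ and adds $\omega=2I_{r_0}/T$ to $\theta$. For a disc, the same holds in polar coordinates, with $t$ the radius of the caustic, $I_r=\arccos(t/r)$ and $J_\psi=\psi$.

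The functions $J_\psi$ are analytic for all $t>0$. With $U=\sinh^2r$ and $v=t+(U-t)y^2$, one has
$$
I_r(t)=\sqrt{U-t}\int_0^1\frac{dy}{\sqrt{v(v+1)}},
$$
and the integral is positive and analytic for all $t>0$. Similarly, for a disc, $I_r$ is $\sqrt{r-t}$ times such a function. Continuation around the branch points shows that, in any linear relation among the functions $I_r$ and $J_\psi$, the total coefficient of each $I_r$ is zero.

Suppose that $A,B$ lie off the focal segment and are blocked by a finite set $S$. By Theorem \ref{main}, they are not both on $\partial M$. Let $Ta=J_{\psi_A}+I_{r_A}$ and $Tb=J_{\psi_B}-I_{r_B}$. By the previous paragraph, $\omega$ is not constant and $b-a$ is not an affine function of $\omega$. Choose a caustic so thin that it encloses neither $A$, nor $B$, nor any point of $S$ off the focal segment. We may also arrange that $d\omega/dt\ne0$ on it, that $\omega$ is irrational, and that $d^2(b-a)/d\omega^2\ne0$. Proposition \ref{relation} and analyticity give $P\in S$ and a lift of $\psi_P$ with
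$$
J_{\psi_P}\pm I_{r_P}=(1-\lambda)(J_{\psi_A}+I_{r_A})+\lambda(J_{\psi_B}-I_{r_B})+2mI_{r_0}.
$$
Adding up the coefficients of the functions $I_r$, we get $\pm1=1-2\lambda+2m$, so $\lambda\in\{0,1\}$. If $\lambda=0$, the parity of the coefficients gives $r_P=r_A$. Moreover $J_{\psi_P}=J_{\psi_A}$, so $P=A$. Likewise $\lambda=1$ gives $P=B$. Both are impossible.

It remains to check maximality. Let $A$ lie on the focal segment and let $B$ be an end of the major axis. All chords of a trajectory through $A$ meet the focal segment, so a trajectory from $A$ to $B$ runs along the major axis. It is blocked by the midpoint of $AB$.
\proofend

\paragraph{Proof of Theorem \ref{analytic}.}
Let the perimeter be $1$. We recall the relevant facts about twist maps, due mostly to Birkhoff; see \cite{He,Ma,M-F}.

Invariant circles are graphs of functions $\phi(s)$, uniformly Lipschitz on compact parts of $X$. Suppose that an invariant open annulus is the interior of its closure, contains a neighborhood of one end of $X$ and misses a neighborhood of the other. Then its boundary is an invariant circle (Birkhoff's theorem). An invariant circle with rotation number $1/2$ contains all 2-periodic orbits of maximal length.

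A {\it zone of instability} is an open annulus $Z$ that meets no invariant circle and is bounded by two disjoint curves, each an invariant circle or a component of $\partial X$. Their rotation numbers satisfy $\rho_-<\rho_+$, and all orbits with rotation numbers in $(\rho_-,\rho_+)$ lie in $Z$. Every number in $(0,1)$ that is not the rotation number of an invariant circle belongs to this interval for exactly one zone. There are orbits going from any neighborhood of either boundary curve of $Z$ to any neighborhood of the other. If the curvature vanishes somewhere, then there are no invariant circles \cite{Ma}, and $X$ itself is a zone.

\begin{proposition} \label{zone}
If $\partial M$ is analytic and the pencils $\Gamma_A$, $\Gamma_B$ meet the same zone of instability $Z$, then $(A,B)$ is insecure.
\end{proposition}

Let us first deduce the theorem. The pencil of a boundary point meets every zone, so we only need to consider pencils of interior points $P$.

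In case (i), let $Z$ be the zone with $\rho_-<1/2<\rho_+$. The reversal $R$ exchanges the ends of $X$ and replaces a rotation number $\rho$ by $1-\rho$. So it preserves $Z$ and exchanges the parts of $X$ below and above $Z$. The curve $\Gamma_P$ is connected and $R$-invariant, hence it meets $Z$.

In case (ii), we may assume that some invariant circle has rotation number $1/2$. By symmetry, there is a sequence of missing rotation numbers increasing to $1/2$. The upper boundaries $C_n$ of the corresponding zones $Z_n$ form a non-decreasing sequence, which converges to an invariant circle $C$ with rotation number $1/2$. This circle contains the given longest chord, with both orientations. If $P$ is not on the chord, then $\Gamma_P$ passes strictly below one of these two points of $C$ and strictly above the other. Hence, for all large $n$, the pencil has points on both sides of $C_n$ and meets $Z_n$.

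To prove Proposition \ref{zone}, fix a finite set $S\subset M\setminus\{A,B\}$. We shall construct trajectories from $A$ to $B$ that spend most of their time near a periodic orbit. For geodesics, this idea is used in \cite{B-G}, and together with analyticity in \cite{G-L}. Our task is to find a periodic orbit that avoids $S$ and is accessible from both $A$ and $B$.

Two hyperbolic periodic orbits are {\it related} if the unstable manifold of each has a transverse intersection with the stable manifold of the other. This is an equivalence relation.

\begin{lemma} \label{two}
The zone $Z$ contains two related hyperbolic periodic orbits with different rotation numbers.
\end{lemma}

\proof
Fix an irrational $\rho\in(\rho_-,\rho_+)$. There is a compactly supported ergodic measure with positive entropy and rotation number $\rho$; compare \cite{Fo}. Since we allow zero curvature, we give a proof, by Angenent's method of sub- and supersolutions \cite{An}.

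For $0\le s'-s\le1$, let $\phi^+(s,s')$ and $\phi^-(s,s')$ be the angles between the chord from $s$ to $s'$ and the boundary at its initial and terminal points. For other $s,s'$, set both equal to $\pi(s'-s)$. The expression
$$
\Phi_n=\phi^+(s_n,s_{n+1})-\phi^-(s_{n-1},s_n)
$$
is continuous, and it increases with $s_{n-1}$ and with $s_{n+1}$. A solution of $\Phi_n=0$, $n\in\Z$, with rotation number in $(0,1)$ has all its steps in $(0,1)$, and so it is a billiard orbit. Call a sequence a subsolution if all $\Phi_n\ge0$, and a supersolution if all $\Phi_n\le0$. If a subsolution lies below a supersolution $\bar s$, there is a solution between them. Indeed, the supremum $s$ of all subsolutions not exceeding $\bar s$ is a subsolution. If it had $\Phi_n>0$, then $s_n<\bar s_n$, and $s_n$ could be increased.

An orbit going from near the upper boundary of $Z$ to near the lower one contains a finite segment $(y_i)$ on which $y_i-i\rho$ is maximal at $i=0$ and is at most $y_0-2$ at both ends. An orbit going the other way contains a segment with the opposite property. Let $T$ bound the lengths of both segments.

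Take $\xi_n=n\rho+\zeta_n$, where $\zeta$ has arbitrary values in $\{0,20\}$ at the multiples of $20T$ and is linear in between. For each $k$, let $y^k_n$ be the segment $y_{n-k}$, shifted by an integer so that $\xi_k-3<y_k^k\le\xi_k-2$. Then $y^k_n\le\xi_n-1$ on this segment, and $y_n^k\le\xi_n-3<y_n^n$ at its ends. So $\max_ky_n^k$ is never attained at an end of a segment. It is therefore a subsolution, and it lies between $\xi-3$ and $\xi-1$. In the same way, the second segment gives a supersolution between $\xi+1$ and $\xi+3$. Hence some orbit satisfies $|s_n-\xi_n|\le3$ for all $n$.

These orbits belong to the compact invariant subset of $X$ defined by $|s_n-s_m-(n-m)\rho|\le26$ for all $m,n$. If two choices of $\zeta$ agree at $0$ and differ at $n=20Ti$, then the displacements $s_n-s_0$ differ by at least $8$. By uniform continuity, the two orbits move a definite distance apart in $X$ at some time between $0$ and $n$. So the topological entropy of this set is at least $(\log2)/(20T)$, and the variational principle gives the required measure.

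By Katok's theorem \cite{Ka} (see also \cite[Section 2]{BCS}), an ergodic measure of positive entropy for a smooth surface diffeomorphism is a weak limit of the measures on pairwise related hyperbolic periodic orbits. The construction takes place near the support of the measure, so it applies to $X$. The rotation numbers of these orbits are rational and tend to $\rho$. Hence two of them are distinct and lie in $(\rho_-,\rho_+)$.
\proofend

\begin{lemma} \label{avoid}
There is a hyperbolic periodic orbit $\Or\subset Z$, disjoint from all pencils $\Gamma_P$ with $P\in S\cup\{A,B\}$, such that an arc of $W^s(\Or)$ and an arc of $W^u(\Or)$ form a non-contractible closed curve $\Sigma\subset Z$.
\end{lemma}

\proof
The orbits of Lemma \ref{two} have transverse homoclinic points. So some power $G=F^N$ has a horseshoe $\Lambda\subset Z$, conjugate to the full shift on two symbols, whose periodic orbits are related to them. Let $Y$ be the union of the curves $F^{-i}\Gamma_P$, where $0\le i<N$ and $P\in S\cup\{A,B\}$. Cover $Y\cap\Lambda$ by finitely many short smooth arcs, each transverse to the stable direction or to the unstable one.

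Consider an arc of the first kind; the other is symmetric. Let $p,p'\in\Lambda$ lie on it, with codes that agree in the positions $0,\dots,j$. The code of the point $W^s_{loc}(p)\cap W^u_{loc}(p')$ agrees with that of $p'$ in all positions up to $j$, so the distance from this point to $p'$ is exponentially small in $j$. By transversality, the same is true of the distance from $p$ to $p'$. Since $G^{-1}$ is Lipschitz on $\Lambda$, for large $j$ the codes of $p$ and $p'$ agree in all positions from $-\eta j$ to $j$, where $\eta>0$ is a constant.

Thus a fixed point of $G^\ell$ in $\Lambda$ on this arc is determined by $\ell/(1+\eta)+O(1)$ symbols. Of the $2^\ell$ fixed points of $G^\ell$ in $\Lambda$, only $O(\ell\,2^{\ell/(1+\eta)})$ have $G$-orbits that meet $Y$. For large $\ell$, let $\Or$ be the $F$-orbit of one of the others.

One of the orbits of Lemma \ref{two}, say $\Or_1$, has a rotation number different from that of $\Or$. On the universal cover there are lifts $z,z'$ of points of $\Or$ and a lift $z_1$ of a point of $\Or_1$ such that $W^u(z)$ meets $W^s(z_1)$, and $W^u(z_1)$ meets $W^s(z')$, transversally. A suitable lift of a power of $F$ fixes $z_1$ and translates $z$ by an integer $d\ne0$. By the $\lambda$-lemma, $W^u(z)+kd$ meets $W^s(z')$ for all large $k$. So $W^s(z')$ meets two different lifts of one unstable manifold, and this gives $\Sigma$. It lies in $Z$ because $Z$ is open and invariant.
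\proofend

All the curves in question are analytic. A compact arc of $W^s(\Or)$ meets $\Gamma_A$ in finitely many points, since otherwise $\Gamma_A$ would contain a whole stable manifold, including a point of $\Or$. We say that $W^s(\Or)$ {\it crosses} $\Gamma_A$ at a common point if it passes there from one side of $\Gamma_A$ to the other. Tangency is allowed.

\begin{lemma} \label{cross}
$W^s(\Or)$ crosses $\Gamma_A$, and $W^u(\Or)$ crosses $\Gamma_B$.
\end{lemma}

\proof
We prove the first claim; for the second, use $F^{-1}$. Let $\Sigma_n=F^{-n}\Sigma$. The unstable arc of $\Sigma_n$ tends to $\Or$, so it misses $\Gamma_A$ for $n\ge n_0$. If $A\in\partial M$, then a component of $\Gamma_A$ joins the two ends of $X$ and has non-zero intersection number with $\Sigma_n$, and we are done.

Let $A$ be interior, and suppose that there is no crossing. Then each $\Sigma_n$, $n\ge n_0$, lies weakly on one side of $\Gamma_A$. Let $D_-$ and $D_+$ be the open regions below and above $\Gamma_A$. Let $V_n$ be the component of $X\setminus\Sigma_n$ adjacent to the lower end, so that $V_{n+1}=F^{-1}V_n$. If $\Sigma_n$ is above $\Gamma_A$, then $V_n\supset D_-$. If it is below, then $V_n\subset D_-$, and $V_n$ misses a neighborhood of each point of $\Gamma_A\setminus\Sigma_n$, so its area is smaller than that of $D_-$. All $V_n$ have the same area, hence the side does not depend on $n$. Assume that it is the lower side; the other case is symmetric.

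The connected open set $V=\bigcup_{n\ge n_0}V_n\subset D_-$ satisfies $F^{-1}V\subset V$. These two sets have equal areas, so the closure $\overline V$ is invariant. By Birkhoff's theorem, the component $W$ of $X\setminus\overline V$ containing $D_+$ is bounded by an invariant circle. The connected open set $Z$ meets $W$, since it meets $\Gamma_A$. It also meets $V$, since it contains $\Sigma_n$. So $Z$ meets the invariant circle $\partial W$, a contradiction.
\proofend

Now we prove Proposition \ref{zone}. Let $x\in\Gamma_A$ and $y\in\Gamma_B$ be the crossing points. Let $U$ be a neighborhood of $\Or$ disjoint from the pencils $\Gamma_P$, $P\in S\cup\{A,B\}$. Let $N$ be the period of $\Or$. Choose a box around a point of $\Or$ in which $F^N$ is topologically conjugate to a linear saddle, so small that the box and its first $N$ images lie in $U$. Choose $T,T'>0$ so that $F^Tx$ and $F^{-T'}y$ lie inside the box, on its stable and unstable axes respectively.

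We claim that, if $I\subset\Gamma_A$ is a short enough arc around $x$, then $F^j(I\setminus\{x\})$ misses $\Gamma_P$ for all $P\in S$ and $0\le j\le T$. Otherwise, by analyticity, some $F^j$ maps a whole component of $\Gamma_A$ into some $\Gamma_P$, and $j\ge1$ since $P\ne A$. If $A\in\partial M$, let the chord shrink to $A$. Its image shrinks to $A$ as well, so $P=A$, which is false. If $A$ is interior, then $F^j\Gamma_A$ is a closed curve, and so $F^j\Gamma_A=\Gamma_P$. Applying $R$ gives $F^{-j}\Gamma_A=\Gamma_P$. Then $\Gamma_A$ is invariant under $F^{2j}$ and contains $x\in W^s(\Or)$, so it meets $\Or$, which is also false. In the same way we choose an arc $J\subset\Gamma_B$ around $y$, for the times $-T'\le j\le0$.

The arc $F^TI$ crosses the stable axis of the box, and $F^{-T'}J$ crosses the unstable axis. For large $k$, a subarc of $F^TI$ stays in the box for $k$ iterations of $F^N$ and is stretched across the box, close to the unstable axis. Its image therefore meets $F^{-T'}J$. We obtain an orbit segment from some $x'\in I$ to some $y'\in J$ that lies in $U$, except for its first $T$ and last $T'$ steps. For large $k$ we have $x'\ne x$, because the orbit of $x$ eventually stays in $U$, away from $\Gamma_B$. Likewise $y'\ne y$. Hence this segment meets no $\Gamma_P$ with $P\in S$, and $S$ does not block $A$ from $B$. This proves Proposition \ref{zone} and Theorem \ref{analytic}.
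\proofend

Finally, we show that removing a chord does not suffice for smooth tables.

\begin{proposition} \label{example}
Arbitrarily $C^\infty$-close to the unit disc there are smooth tables with three non-collinear points $A_1,A_2,A_3$ and an open disc $D$ such that all pairs $(A_j,B)$, $B\in D$, are secure.
\end{proposition}

\proof
Fix a small $\eps>0$, let $\eta\to0^+$, and put $A_j=\eta e^{2\pi ij/3}$. The ellipse with a focus $(\pm\eta,0)$ that osculates the unit circle at its vertex $(1,0)$ has the support function $1+\eta^2(1-\cos\psi)^2/2+O(\eta^3)$, smooth in $(\psi,\eta)$. At both ends of the diameter through each $A_j$, replace the circle by such an ellipse with focus $A_j$. Use a fixed cut-off function, so that the support function is that of the ellipse within the angle $\eps$ of the end, and is unchanged beyond the angle $2\eps$. The resulting support function is $h=1+\eta^2v+O(\eta^3)$, where $v$ is $\pi$-periodic and $|v|\le2\eps^4$.

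Describe a line by its direction $\alpha$ and its signed distance $p=\eta Y$ from the origin. Reflection at the point with outer normal direction $\psi=\alpha-\delta$ is given by
$$
p=h(\psi)\sin\delta-h'(\psi)\cos\delta,\quad p_1=p+2h'(\psi)\cos\delta,\quad \alpha_1=\alpha+\pi-2\delta.
$$
For bounded $Y$ this reads
$$
\alpha_1=\alpha+\pi-2\eta Y+O(\eta^2),\qquad Y_1=Y+2\eta v'(\alpha)+O(\eta^2),
$$
with all derivatives. So $F^2$ is $O(\eta^2)$-close to the time $2\eta$ map of the Hamiltonian $H=Y^2+2v(\alpha)$. For $H$ near $\eps^2/16$, the level sets are pairs of non-contractible curves close to $Y=\pm\eps/4$, and their period has non-zero derivative in $H$. The twist is thus of order $\eta$, and the perturbation is of order $\eta^2$. By Moser's small twist theorem \cite{Mo}, $F^2$ has an invariant circle in each of the strips $\eps/5<\pm Y<\eps/3$.

Let $D$ be the disc of radius $\eps\eta/5$ about the origin. Along any trajectory through a point $B\in D$ one has $|Y|<\eps/2$. A chord through $A_j$ has $|Y|=|\sin(\alpha-2\pi j/3)|$. So a trajectory from $A_j$ to $B$ has its first reflection, if any, on one of the two elliptic arcs with focus $A_j$, and the next chord contains the other focus of that ellipse. These two foci are at distance $O(\eta^2)$ from $-A_j$, so they differ from $A_j$ and $B$. They block all trajectories with at least two reflections. Only finitely many trajectories remain, and one more point blocks each of them.
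\proofend

\begin{remark}
{\rm We do not know whether the complement of a longest chord is totally insecure in every convex analytic table. By Theorems \ref{ellipse} and \ref{analytic}, a counterexample would be an analytic table, other than an ellipse, with invariant circles of all rotation numbers in a neighborhood of $1/2$. We know of no such table.
}
\end{remark}

\end{document}
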